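\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Rel}{\textnormal{\textsc{Rel}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\sw}{\mathrm{swing}}

\title{The Remaining Cases of Resynchronized Uniformization and Definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
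We settle the three questions left open in L\"oding and Winter's study of uniformization and definability under synchronization constraints. Definability of an automatic relation in a target language of finite shiftlag is undecidable, even for one fixed target. The proof shows that separability of automatic relations by recognizable relations is undecidable. For arbitrary regular targets over $\{1,2\}$, definability of automatic relations is decidable. Uniformization of rational relations with targets of finite shift, which was conjectured to be decidable, is undecidable, and we determine exactly which restrictions on the head movement restore decidability.
\end{abstract}

\section{Introduction}

A rational relation is a set of pairs of words accepted by a finite automaton with two one-way heads. Its best known subclasses arise from a discipline on the heads. They move in lockstep for automatic relations, and one after the other for recognizable relations, see \citet{Berstel,FS}. \citet{FL} describe such disciplines by regular languages over $\{1,2\}$, which list the admissible orders of head moves. We call these \emph{control languages}. The more general \emph{synchronization languages} also record the letters that are read.

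\citet{LW} investigate two problems for a source relation $R$ and a target synchronization language $T$. The definability problem asks if a regular subset of $T$ defines $R$. The uniformization problem asks if a subsequential transducer that works within $T$ can select an $R$-image for every word in the domain of $R$. They classify both problems for the standard classes of sources and targets, up to three questions.
\begin{enumerate}
\item Is definability decidable for automatic sources and targets of finite shiftlag?
\item Their undecidability proof for automatic and recognizable sources and arbitrary targets depends on the letters in $T$. Does the result remain true for control languages?
\item Is uniformization decidable for rational sources and targets of finite shift? They conjecture that it is.
\end{enumerate}
We prove that the answer to each question is no.

The first question is at least as hard as the question whether two automatic relations can be separated by a recognizable one, as \citet{LW} observe. \citet{BFM} prove this separability problem equivalent to the existence of a coloring of an automatic graph by finitely many regular languages. They obtain undecidability for every fixed number $k\ge2$ of colors and leave the unbounded case open. \citet{CM} extend the result for fixed $k$ to regular homomorphisms into fixed finite structures. We construct bipartite automatic graphs that have a regular $2$-coloring if a Turing machine halts, and no regular coloring at all otherwise (Theorem~\ref{thm:graph}). This covers the bounded and the unbounded case at once, and it gives undecidability of definability for a fixed target (Theorem~\ref{thm:fsl}). Tying the length of a computation to a quantity that finite automata cannot track is a classical idea in separability, see \citet{SW,Kop}. Here that quantity is the offset between two copies of the computation.

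For the second question, we show that it is decidable whether an automatic relation is definable in a given regular control language, with no assumption on shift or lag (Theorem~\ref{thm:control}). The case $1^*2^*$ is the recognizability test of \citet{CCG}. The closest structural result is by \citet{Carton}, who describes the relations that are synchronous both from the left and from the right. \citet{DFP} decide inclusion between the classes defined by two control languages, whereas we decide membership of a single relation.

For the third question, we prove undecidability for each of the targets $12^*1^*$ and $1^*2^*1$ (Theorem~\ref{thm:fs}). In the other direction, we extend the decidability result of \citet{LW} for $1^*2^*$ to all targets that allow only a bounded amount of output before the end of a long input. In terms of head movement, this condition is the exact border (Theorem~\ref{thm:dichotomy}).

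Section~\ref{sec:prelim} fixes notation. Uniformization is the subject of Section~\ref{sec:unif}, and definability that of Section~\ref{sec:def}. The two can be read independently.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Synchronization and control languages.}
Let $\Sigma$ and $\Gamma$ be disjoint alphabets of input and output letters. Relations over a single alphabet are handled by taking two copies of it. A word $w\in(\Sigma\cup\Gamma)^*$ is a \emph{synchronization} of the pair $\sem w$ formed by its projections to $\Sigma$ and $\Gamma$. For a language $T$ of such words, we let $\sem T=\{\sem w\mid w\in T\}$ and
\[
\Rel(T)=\{\sem{T'}\mid T'\subseteq T\text{ is regular}\}.
\]
This class is closed under finite unions. The \emph{control word} of $w$ is obtained by writing $1$ for input letters and $2$ for output letters. We identify a \emph{control language} $L\subseteq\{1,2\}^*$ with the set of all synchronizations whose control word is in $L$. Subsets of that set are called \emph{$L$-controlled}.

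\paragraph{Lengths, shift, and shiftlag.}
If $w$ has $m$ input and $n$ output letters, its \emph{vector} is $\ell(w)=(m,n)$ and its \emph{height} is $h(w)=n-m$. We use the same notions for control words and for runs labeled by them. We let $\ell(u,v)=(|u|,|v|)$, and $[P]=\{(u,v)\mid\ell(u,v)\in P\}$ for $P\subseteq\N^2$.

A \emph{shift} is a change from input to output letters or back. A language has \emph{finite shift} if its words have boundedly many shifts. It has \emph{finite shiftlag} if, for some $n$, none of its words has $n$ consecutive shifts that all occur after prefixes of absolute height greater than $n$.

\paragraph{Classes of relations.}
The \emph{rational}, \emph{automatic}, and \emph{recognizable} relations are the members of $\Rel((1+2)^*)$, $\Rel((12)^*(1^*+2^*))$, and $\Rel(1^*2^*)$, respectively. Regular languages of finite shiftlag effectively define automatic relations, and those of finite shift recognizable ones \citep{FL}. The recognizable relations are the finite unions of products of regular languages.

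For automatic $R$, let $\can(R)$ be its regular set of synchronizations controlled by $(12)^*(1^*+2^*)$. Equivalently, $R$ is automatic if the \emph{convolutions} of its pairs form a regular language. A convolution is obtained by padding the shorter word with $\bot$ and pairing the letters. Automatic relations are effectively closed under first-order definitions.

\paragraph{Transducers.}
A \emph{subsequential transducer} is a deterministic finite automaton (DFA) over $\Sigma$ with an output word on each transition and on each final state. An accepting run yields a synchronization $a_1y_1\cdots a_ny_nz$, where $y_i$ is the output on reading $a_i$ and $z$ is the final output. The transducer is \emph{$T$-controlled} if all these words are in $T$. It \emph{uniformizes} $R$ if the function it computes has domain $\dom(R)$ and is contained in $R$.

\paragraph{Semilinear sets.}
The set $\ell(T)$ is effectively semilinear for regular $T$, by Parikh's theorem. The semilinear sets are effectively the sets definable in Presburger arithmetic \citep{GS}.

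\section{Uniformization problems}\label{sec:unif}

\begin{definition}[Resynchronized uniformization problem]
The input consists of alphabets $\Sigma,\Gamma$ and regular languages $S,T\subseteq(\Sigma\cup\Gamma)^*$, the source and the target. The question is whether some $T$-controlled subsequential transducer uniformizes $\sem S$.
\end{definition}

An output letter in a synchronization is \emph{early} if an input letter occurs somewhere after it. A language is \emph{late} if there is a number $b$ such that each of its words that starts with an input letter has at most $b$ input letters or at most $b$ early output letters.

\begin{example}
The control languages $1^*2^*$, $1^*21^*2^*$, and $12^*1$ are late, while $12^*1^*$ and $1^*2^*1$ are not. All five have finite shift.
\end{example}

\subsection{Overview of the results}

Table~\ref{tab:unif} shows the completed classification. The main result of this section is the following dichotomy. Its two directions are proved in the next two subsections.

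\begin{theorem}\label{thm:dichotomy}
Let $L$ be a regular control language. The resynchronized uniformization problem for rational sources and regular $L$-controlled targets is decidable if and only if $L$ is late.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
target $\backslash$ source & rational & automatic & recognizable\\\hline\hline
regular & undec. & undec. & dec.\\\hline
finite shiftlag & undec. & dec. & dec.\\\hline
finite shift & \textbf{undec.} (Thm.~\ref{thm:fs}) & dec. & dec.\\\hline
late & \textbf{dec.} (Thm.~\ref{thm:late}) & dec. & dec.\\\hline
\end{tabular}
\caption{Resynchronized uniformization. The entries that are not bold follow from \citet{CL}, \citet{Winter}, and \citet{LW}.}
\label{tab:unif}
\end{table}

\subsection{Decidability results}

For the target $1^*2^*$, \citet{LW} reduce the problem to boundedness of distance automata. With early output, the transducer also has choices to make while it reads. We incorporate them into the boundedness game of \citet{Boj}.

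\begin{theorem}\label{thm:late}
The resynchronized uniformization problem is decidable for rational sources and late targets.
\end{theorem}

\begin{proof}
Let $R=\sem S$. By a uniformizer we mean a $T$-controlled subsequential transducer that uniformizes $R$. A number $b$ witnessing that $T$ is late can be found by search, since each candidate is tested by an inclusion of regular languages.

\emph{Bounding the early output.} Each input has a regular set of $R$-images. So the words $w\in T$ with at most $b$ input letters and $\sem w\in R$ are accepted by a computable DFA $\mathcal A$, say with $k$ states. Take a uniformizer and unfold its first $b$ steps into a tree. Consider a prefix-minimal input $u$ that is a proper prefix of a word in $\dom(R)$ and on which the transitions produce more than $b$ letters. All words in $\dom(R)$ with prefix $u$ have length at most $b$. For each such $u$, replace the output of the transition into $u$, and of every transition below $u$, by a shortest word that causes the same state change in $\mathcal A$. The result is a uniformizer with at most $b'=b+bk$ early output letters on every input.

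A \emph{history} is a word $x=a_1y_1\cdots a_ny_n$ with $a_i\in\Sigma$, $y_i\in\Gamma^*$, and $|y_1\cdots y_n|\le b'$. Let $g(x)\in\N\cup\{\infty\}$ be the least length of a word $z\in\Gamma^*$ with $xz\in T$ and $\sem{xz}\in R$. Call a strategy for choosing each $y_i$ from $a_1\cdots a_i$ \emph{bounded} if $g$ is bounded on the resulting histories with input in $\dom(R)$.

A uniformizer exists iff there is a bounded finite-state strategy. Given a uniformizer as above, play its outputs until the total would exceed $b'$, and play $\varepsilon$ from then on. On a word of $\dom(R)$, this withholds at most the output of the last transition and the final output. Conversely, a bounded strategy needs only finitely many words $z$. For each of them, the histories that it completes form a regular set, because each output has a regular set of $R$-preimages. So a finite automaton can select the final output.

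\emph{A distance automaton.} Read histories as words over $\Sigma\times\Gamma^{\le b'}$. We define a nondeterministic automaton $\mathcal D$ with transition costs $0$ and $1$. It guesses $y=y_1\cdots y_n$ and the state $q$ that a DFA for $T$ reaches on $x$, and verifies both at the end. Meanwhile it simulates an automaton for $S$ on the input letters and guessed output letters. It checks that the guessed output has the form $yz$ with $z$ accepted from $q$. A transition simulates one input letter followed by a block of output letters, and costs $1$ if the block is nonempty. Output before the first input letter is absorbed into the set of initial states.

Let $d(x)$ be the least cost of an accepting run, or $\infty$ if there is none. Output blocks can be shortened to bounded length. Hence $d(x)\le g(x)+b'$, and $g(x)$ is at most a constant times $d(x)+1$. We may thus replace $g$ by $d$ in the definition of bounded strategies.

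\emph{The game.} In each round, Input plays a letter $a$. Output answers with a word $y$, respecting the total bound $b'$, and selects a set of transitions of $\mathcal D$ labeled $(a,y)$. A run is \emph{selected} if it starts in an initial state and uses a selected transition in each round. Output wins if
\begin{enumerate}
\item[(i)] whenever the input so far is in $\dom(R)$, some selected run on the history is accepting, and
\item[(ii)] every infinite selected run has finite cost.
\end{enumerate}
This condition is $\omega$-regular. By \citet{BL}, the winner can be computed and has a finite-state winning strategy.

Suppose a strategy keeps $d$ at most $c$. Let $d_t(q)$ be the least cost of reaching $q$ from an initial state in the first $t$ rounds. Output follows the strategy, and in round $t$ selects a transition from $q$ to $q'$ of cost $\gamma$ if $d_{t-1}(q)+\gamma=d_t(q')\le c$. Cheapest accepting runs are selected, and selected runs cost at most $c$. So Output wins.

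Conversely, take a winning strategy with $m$ states. If a selected run had cost greater than $m$ times the number of states of $\mathcal D$, then a pair of a strategy state and a state of $\mathcal D$ would recur with positive cost in between. Input could repeat this part forever and violate (ii). With (i), it follows that the strategy is bounded.
\end{proof}

\subsection{Undecidability results}

We use two undecidable problems on morphisms $f,g$. Post's correspondence problem (PCP) asks, for nonerasing $f,g$, whether $f(v)=g(v)$ for some nonempty $v$. Its infinite version asks for an infinite word such that, for each of its finite prefixes $u$, one of $f(u),g(u)$ is a prefix of the other \citep{Ruo}. Recall that $\{(u,v)\mid f(u)\ne g(v)\}$ is rational for all morphisms $f,g$, since an automaton can guess a mismatch or a difference in length.

\begin{theorem}\label{thm:fs}
The resynchronized uniformization problem for rational sources is undecidable for each of the fixed targets $12^*1^*$ and $1^*2^*1$.
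\end{theorem}

\begin{proof}
For $12^*1^*$, let $f,g\colon\Gamma^*\to A^*$ be a PCP instance and
\[
R=\{(\$u,v)\mid u\in A^*,\ v\in\Gamma^+,\text{ and } u\ne f(v)\text{ or }u=g(v)\}.
\]
This relation is rational with domain $\$A^*$. A $12^*1^*$-controlled transducer produces all its output on reading $\$$, so it computes a constant $v$. This constant uniformizes $R$ iff $v\ne\varepsilon$ and $f(v)=g(v)$, as one sees by taking $u=f(v)$.

For $1^*2^*1$, let $f,g\colon A^*\to B^*$ be an instance of the infinite version, and let $c$ be a new letter. We define rational relations $R_\alpha$ and $R_\beta$. Both contain all pairs $(u,c^{|u|})$. Moreover, for distinct $d,d'\in B$, the pair $(u,c^jdd')$ is in $R_\alpha$ if the $(j+1)$th letter of $f(u)$ is $d$, and in $R_\beta$ if the $(j+1)$th letter of $g(u)$ is $d'$. With new letters $\#,\alpha,\beta$, let
\[
R=\{(u\#\alpha,v)\mid(u,v)\in R_\alpha\}\cup\{(u\#\beta,v)\mid(u,v)\in R_\beta\}.
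\]
A $1^*2^*1$-controlled uniformizer produces all its output on reading $\#$. So it assigns to each $u$ a word $v$ from a finite set such that $(u,v)\in R_\alpha\cap R_\beta$. For a prefix $u$ of an infinite solution, the only such $v$ is $c^{|u|}$, and hence no uniformizer exists.

If there is no infinite solution, K\"onig's lemma gives an $n$ such that $f(u)$ and $g(u)$ have a mismatch for all $u\in A^n$. A uniformizer stores the first $n$ letters and outputs the description $c^jdd'$ of a mismatch, or $c^{|u|}$ if $|u|<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $L$ is late, Theorem~\ref{thm:late} applies. Otherwise, take a word of $L$ that starts with $1$ and has more $1$s and more early $2$s than a DFA for $L$ has states. Its run has a cycle containing a $1$, and a cycle containing a $2$ that lies before the last $1$. After rotating and unrolling these cycles, we find in $L$ one of the following languages, where $i,j\ge1$:
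\begin{enumerate}
\item[(a)] $xy^*z$, where $y$ contains both letters and $x,y,z$ start with $1$;
\item[(b)] $x(2^i)^*y(1^j)^*z$, where $x,z$ start with $1$;
\item[(c)] $x(1^j)^*y(2^i)^*z$, where $x,y$ start with $1$ and $z$ contains a $1$.
\end{enumerate}
We turn this expression into a target $T$ by assigning proper letters to a few positions, as described below. Every other position gets its own new dummy letter.

In case (a), let $f,g$ be a PCP instance and $R=\{(u,v)\mid u=\varepsilon\text{ or }f(u)\ne g(v)\}$. In each repetition of $y$, the first input position carries an arbitrary letter and the first output position carries its copy. The identity uniformizes $R$ iff the instance has no solution.

In cases (b) and (c), let $R$ be the first and the second relation from the proof of Theorem~\ref{thm:fs}, respectively. The first position of each block $1^j$ carries an arbitrary letter of $A$, and the first position of each block $2^i$ an arbitrary output letter. In (b), the first position of $x$ carries $\$$. In (c), the first position of $y$ carries $\#$, and the first input position of $z$ carries $\alpha$ or $\beta$.

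Let $R'$ consist of the pairs $(u',v')$ such that $u'$ is the input of a word of $T$ and erasing the dummies gives a pair in $R$. This relation is rational. By the conditions on the first letters of $x,y,z$, a transducer always knows when a dummy output is due, so it can insert and remove dummies. Thus $R'$ has a $T$-controlled uniformizer iff $R$ is uniformized by the identity in (a), within $12^*1^*$ in (b), and within $1^*2^*1$ in (c). Each of these is undecidable.
\end{proof}

\section{Definability problems}\label{sec:def}

\begin{definition}[Resynchronized definability problem]
The input consists of a regular source $S$ and a regular target $T$. The question is whether $\sem S\in\Rel(T)$.
\end{definition}

\subsection{Overview of the results}

Table~\ref{tab:def} shows the completed classification. For automatic sources, the border depends on whether the target may refer to letters. If it may, finite shiftlag already leads to undecidability (Section~\ref{sec:fsl}). If it may not, all regular targets can be handled (Section~\ref{sec:control}).

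\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
target $\backslash$ source & rational & automatic & recognizable\\\hline\hline
regular & undec. & undec. & undec.\\\hline
finite shiftlag & undec. & \textbf{undec.} (Thm.~\ref{thm:fsl}) & dec.\\\hline
finite shift & undec. & dec. & dec.\\\hline\hline
control language & undec. & \textbf{dec.} (Thm.~\ref{thm:control}) & \textbf{dec.} (Thm.~\ref{thm:control})\\\hline
\end{tabular}
\caption{Resynchronized definability. For the entries that are not bold, see \citet{LW}.}
\label{tab:def}
\end{table}

\subsection{Automatic sources and targets of finite shiftlag}\label{sec:fsl}

An \emph{automatic graph} is an automatic relation $E$ on a regular set of vertices. A \emph{regular coloring} partitions the vertices into finitely many regular languages such that no edge joins two vertices of the same part.

Fix a deterministic Turing machine $M$ whose halting problem is complete for the recursively enumerable (r.e.) sets. Its tape is infinite to the right, and it never tries to leave the tape.

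\begin{theorem}\label{thm:graph}
For each input $x$ of $M$, one can compute a bipartite automatic graph $E_x$ over a fixed alphabet $A$ with the following properties.
\begin{enumerate}
\item If $M$ halts on $x$, then $E_x$ has a regular coloring with two colors.
\item If $M$ does not halt on $x$, then for every morphism $\eta$ from $A^*$ to a finite monoid there is an edge $(u,v)$ with $\eta(u)=\eta(v)$. In particular, $E_x$ has no regular coloring.
\end{enumerate}
\end{theorem}

\begin{proof}
We make steps of $M$ injective by recording them, following \citet{Ben}. A \emph{block} is a nonempty word with two tracks. The first track holds an initial segment of the tape, in which exactly one cell carries the head and the state. The second track holds a list of transitions of $M$, followed by at least one free cell.

The \emph{successor} of a block is obtained by executing one transition and writing it into the first free cell. It is defined if a transition applies and the result is a block of the same length. The successor function is automatic. It is also injective, since the last recorded transition can be undone.

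A block is \emph{initial} if it holds the initial configuration on $x$, with any number of trailing blanks, and an empty list. It is \emph{final} if it has exactly one free cell. It is \emph{$i$-correct} if it arises from an initial block by taking the successor $i$ times. The $i$-correct blocks form a regular language for each $i$, and a final $i$-correct block has length $i+1$.

The vertices are the words $\$^sb_0\#\cdots b_n\#$ with $s,n\ge0$ and blocks $b_i$. Let $E$ consist of the pairs
\begin{equation}\label{eq:edge}
u=\$^s\,b_0\#b_1\#\cdots b_n\#,\qquad v=\$^{s+|b_0|+1}\,b'_0\#b'_1\#\cdots b'_n\#
\end{equation}
such that $b_{i+1}$ is the successor of $b'_i$ for all $i<n$, and $b'_n$ is final. In the convolution, the first $\#$ of $u$ faces the last $\$$ of $v$, and $b_{i+1}$ faces $b'_i$. Hence $E$ is automatic. Let $I_x$ be the regular set of vertices whose first block is initial, and let $E_x=E\cap(I_x\times A^*)$.

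For a vertex $w$ with blocks $b_0,\dots,b_n$, let $\err(w)$ be the least $i$ such that $b_i$ is not $i$-correct, or $n+1$ if there is none. Let $\pos(w)$ be the length of the prefix consisting of the letters $\$$ and the first $\err(w)$ blocks with their separators. Put
\[
\varphi(w)=\Bigl\lfloor\frac{\pos(w)}{n+2}\Bigr\rfloor-\err(w).
\]
Consider an edge of $E_x$ as in \eqref{eq:edge}. The block $b_0$ is $0$-correct. By injectivity, $b_{i+1}$ is $(i+1)$-correct iff $b'_i$ is $i$-correct. There are two cases.
\begin{itemize}
\item If $\err(v)\le n$, then $\err(u)=\err(v)+1$ and $\pos(u)=\pos(v)$.
\item If $\err(v)=n+1$, then $\err(u)=n+1$. The block $b'_n$ is final and $n$-correct, so $\pos(v)=|v|=|u|+|b'_n|+1=\pos(u)+n+2$.
\end{itemize}
In both cases $\varphi(v)=\varphi(u)+1$. Thus $E_x$ is bipartite.

Suppose $M$ halts on $x$ after $t$ steps. Then no block is $(t+1)$-correct, so $\err(w)\le t+1$ for all $w$. Color $w$ by the parity of $\varphi(w)$ if $n\le t$, and by the parity of $\err(w)$ if $n>t$. Edges preserve $n$, and for $n>t$ only the first case above occurs. So adjacent vertices get different colors. The color is determined by $\min(n,t+1)$, by $\err(w)$, and by $\pos(w)$ modulo $2\cdot(t+2)!$. A finite automaton can compute these values.

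Suppose $M$ does not halt on $x$, and let $\eta$ be given. Choose $s\ge1$ such that $\eta(\$^s)$ is idempotent, and $n\ge|x|$ such that $s$ divides $n+2$. The initial block $b_0$ of length $n+1$ has iterated successors $b_1,\dots,b_n$, and $b_n$ is final. With $w=b_0\#\cdots b_n\#$, the pair $(\$^sw,\$^{s+n+2}w)$ is an edge whose ends have the same image under $\eta$. Any finitely many regular languages are recognized by a common morphism, so no regular coloring exists.
\end{proof}

Let $\mathit{Neq}=\{(u,v)\in A^*\times A^*\mid u\ne v\}$.

\begin{corollary}\label{cor:sep}
There is a recognizable relation $K$ with $E_x\subseteq K\subseteq\mathit{Neq}$ iff $M$ halts on $x$. Regular colorability of automatic graphs and separability of automatic relations by recognizable relations are both r.e.-complete.
\end{corollary}

\begin{proof}
A regular coloring $W_0,W_1$ gives $K=(W_0\times W_1)\cup(W_1\times W_0)$. Conversely, membership of $(u,v)$ in a recognizable $K$ depends only on $\eta(u)$ and $\eta(v)$, for some morphism $\eta$ to a finite monoid. If $M$ does not halt and $E_x\subseteq K$, then $K$ contains a pair $(u,u)$ by Theorem~\ref{thm:graph}. Both problems are r.e., because candidate colorings and separators can be enumerated and checked.
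\end{proof}

\begin{theorem}\label{thm:fsl}
The resynchronized definability problem for sources and targets of finite shiftlag is r.e.-complete. It remains so for one fixed source, and also for one fixed target.
\end{theorem}

\begin{proof}
For the upper bound, enumerate the regular sets $T'\subseteq T$ and test the automatic relations $\sem{T'}$ and $\sem S$ for equality.

For the lower bound, we adapt the reduction from separability of \citet{LW}. For automatic $G$, let $T_G=\Sigma^*\Gamma^*\cup\can(\overline G)$, where $\overline G$ is the complement of $G$. This language has finite shiftlag. An automatic $R$ is in $\Rel(T_G)$ iff there is a recognizable $K$ with $R\cap G\subseteq K\subseteq R$. Indeed, if $T'\subseteq T_G$ is regular and defines $R$, take $K=\sem{T'\cap\Sigma^*\Gamma^*}$. Given $K$, take the union of $\can(R\setminus G)$ and the synchronizations of $K$ in $\Sigma^*\Gamma^*$.

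For a fixed source, let $R=\mathit{Neq}$ and $G=E_x$. For a fixed target, let $R=\mathit{Neq}\cap(I_x\times A^*)$ and $G=E$, which does not depend on $x$. In both cases $R\cap G=E_x$. Since $I_x\times A^*$ is recognizable and contains $E_x$, a suitable $K$ exists iff one exists between $E_x$ and $\mathit{Neq}$. Corollary~\ref{cor:sep} applies.
\end{proof}

Coding $A$ by binary words of equal length shows that two input and two output letters suffice for these results. With one letter on each side, every target is a control language, and the next theorem gives decidability.

\subsection{Automatic sources and control languages}\label{sec:control}

\begin{theorem}\label{thm:control}
It is decidable, given an automatic relation $R$ and a regular control language $L$, whether $R\in\Rel(L)$.
\end{theorem}

We divide $\N^2$ into finitely many cells. On some of them, $L$ can imitate the canonical synchronization and there is essentially nothing to check. On the others, we show that a definable $R$ must be a finite union of relations of the form
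\[
\{(u,v)\in U\times V\mid |v|-|u|\in J\},
\]
where $U,V$ are regular and $J\subseteq\Z$ is Presburger definable. We call such a relation a \emph{stripe}. Finally, we decide whether a stripe can be covered by a definable subset of $R$.

\begin{example}
Let $L=2^*(12)^*$, so that surplus output comes first instead of last. The prefix relation over two letters is not in $\Rel(L)$, although its vectors are exactly those of $L$. The stripe $\{(u,v)\mid|u|\le|v|\}$ is in $\Rel(L)$. It is not in $\Rel(1^*2^*)$, so being a stripe with admissible vectors is not sufficient.
\end{example}

Assume $L\ne\emptyset$, and fix a trim DFA $\mathcal L$ for $L$ with $k$ states. Let $\eta$ be a morphism to a monoid of size $\mu$ that recognizes the convolutions of $R$.

A state of $\mathcal L$ is \emph{balanced} if it lies on a nonempty cycle of height $0$. It is a \emph{$1$-state} or a \emph{$2$-state} if it lies on a cycle labeled by a word in $1^+$ or $2^+$, respectively. These properties are decidable by Parikh's theorem. Compute $p\ge1$ such that each state of these three kinds lies on a cycle with vector $(p,p)$, $(p,0)$, or $(0,p)$, respectively. Cycles need not be simple.

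\subsubsection{Synchronous cells}

Let $D$ be a threshold, chosen below. For residues $r,r'$ modulo $p$ and $|d|<D$, the \emph{cells} are
\begin{align*}
\text{the \emph{lines}}\quad&\{(m,n)\in\N^2\mid m\equiv r,\ n-m=d\},\\
\text{the \emph{upper cones}}\quad&\{(m,n)\in\N^2\mid m\equiv r,\ n\equiv r',\ n-m\ge D\},\\
\text{the \emph{lower cones}}\quad&\{(m,n)\in\N^2\mid m\equiv r,\ n\equiv r',\ m-n\ge D\}.
\end{align*}
They partition $\N^2$. A line is \emph{synchronous} if some accepting run of $\mathcal L$ with vector on the line visits a balanced state. An upper cone is \emph{synchronous} if some accepting run with vector congruent to $(r,r')$ visits a balanced state and, at that moment or later, a $2$-state. For lower cones we use $1$-states instead.

These conditions are decidable by Parikh's theorem, and for cones they do not depend on $D$. Fix a witnessing run for each synchronous cone. Choose $D\ge\mu$ larger than the lengths of these runs. Then fix a witness for each synchronous line, and let $t$ exceed the lengths of all witnesses.

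\begin{lemma}\label{lem:sync}
Let $C$ be a synchronous cell and $C'=\{(m,n)\in C\mid m,n\ge t\}$. Then $R\cap[C']\in\Rel(L)$, and $R\cap[C\setminus C']$ is effectively a finite union of stripes.
\end{lemma}

\begin{proof}
For an upper cone, the witness gives a language $L'=x\gamma^*y(2^p)^*z\subseteq L$ with $\ell(\gamma)=(p,p)$. For a lower cone we have $1^p$ in place of $2^p$, and for a line $L'=x\gamma^*y$. By the choice of $D$ and $t$, we have $C'\subseteq\ell(L')$.

Compare a word of $L'$ with the word of $(12)^*(1^*+2^*)$ that has the same vector. In prefixes of equal length, the numbers of $1$s differ by at most a constant. An automaton reading an $L'$-controlled synchronization can therefore guess the canonical synchronization of the same pair and verify the guess with a bounded buffer. It then checks membership in $\can(R\cap[C'])$. This proves the first claim.

In $R\cap[C\setminus C']$, one of the two words is shorter than $t$. So this relation is effectively recognizable, and a product of regular languages is a stripe with $J=\Z$.
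\end{proof}

\subsubsection{The other cells}

The next proof begins with least representatives, as in the recognizability tests of \citet{CCG} and \citet{LS}.

\begin{lemma}\label{lem:async}
Let $C$ be a cell that is not synchronous. One can effectively either write $R\cap[C]$ as a finite union of stripes or establish that $R\notin\Rel(L)$.
\end{lemma}

\begin{proof}
By symmetry, assume $m\le n$ on $C$. Let $X=\{u\bot^{n-|u|}\mid(|u|,n)\in C\}$. The \emph{row} of $\bar u=u\bot^j\in X$ is the set of all $v$ with $|v|=|\bar u|$ and $(u,v)\in R$. Let $Z$ be the set of words of $X$ that are lexicographically least among those with the same length and row. It is effectively regular. We distinguish two cases by inspecting a trim DFA for $Z$.

Suppose first that each run meets at most one strongly connected component containing a cycle, and that each such component is a single cycle. Then $Z$ is a finite union of languages $Z_i$ of the form $xe^*z$, each with at most one word of every length. Let $X_i$ contain the words of $X$ that have the same length and row as a word of $Z_i$. Let $V_i$ be the union of the rows of the words of $Z_i$. Both sets are regular. For $|u|\le|v|$, we have $(u,v)\in R\cap[C]$ iff $u\bot^{|v|-|u|}\in X_i$ and $v\in V_i$ for some $i$. The regular set $X_i\subseteq\Sigma^*\bot^*$ is a finite union of sets $U\cdot\{\bot^j\mid j\in J\}$ with $U$ regular and $J$ ultimately periodic. This gives the stripes.

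Otherwise, the DFA has two cycles in different components on one accepting run, or two cycles that leave one state with different letters. Passing to powers, we obtain words with $|e|=|f|>0$ such that the words
\[
\bar u_{i,j}=xe^iyf^jz\qquad(i,j\ge0)
\]
are in $Z$ and pairwise distinct. It follows that $e\in\Sigma^+$, and that $f\in\Sigma^+$ or $f\in\bot^+$. The latter is possible only if $C$ is a cone. Write $u_{i,j}$ for $\bar u_{i,j}$ without its padding.

We show that $R\notin\Rel(L)$. Assume that $R=\sem{T'}$ for an $L$-controlled $T'$ accepted by a DFA with $\tau$ states. Put
\[
a=\mu!,\quad\pi=a|e|,\quad N=\tau k\pi^2,\quad K=6(N+1),\quad s=(K!)^2.
\]

\emph{Pairs that are sensitive to moving $y$.} The words $\bar u_{\mu,\mu+s}$ and $\bar u_{\mu+s,\mu}$ have equal length and hence different rows. Let $\tilde v$ lie in exactly one of the rows. Denote the index of that word by $(i_0,j_0)$ and the other index by $(i_0+\sigma,j_0-\sigma)$, where $\sigma=\pm s$.

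Both words start with $xe^\mu$ and end with $f^\mu z$, so their convolutions with $\tilde v$ agree there. In any product of $\mu$ factors, some nonempty sequence of consecutive factors can be repeated without changing the value under $\eta$. Apply this to the parts of the convolution at $e^\mu$ and at $f^\mu$, and pass to powers. We obtain words $v_{i,j}=x'(e')^iy'(f')^jz'$ with $|e'|=|f'|=\pi$ such that, for all $i,j\ge0$,
\begin{equation}\label{eq:move}
(u_{i_0+ai,\,j_0+aj},\,v_{i,j})\in R\cap[C]\quad\text{and}\quad(u_{i_0+ai+\sigma,\,j_0+aj-\sigma},\,v_{i,j})\notin R.
\end{equation}
If $C$ is a cone and $f\in\Sigma^+$, the last $D\ge\mu$ letters of $z'$ face padding. By the same argument, we can then lengthen $z'$ by arbitrarily large multiples of $p$ while preserving \eqref{eq:move}.

\emph{Choice of a synchronization.} Let $i$ be large, and let $(u,v)$ be the first pair in \eqref{eq:move}, with $j$ chosen as follows.
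\begin{itemize}
\item If $f\in\Sigma^+$, take $j=i$. If moreover $C$ is a cone, make $z'$ longer than $k(|u|+1)$ and call it the \emph{tail}.
\item If $f\in\bot^+$, then $u$ does not depend on $j$. Take $\pi j>k(|u|+1)$ and call $(f')^j$ the \emph{tail}.
\end{itemize}
Let $A_1,A_2$ be the factors of $u$ formed by the repetitions of $e$ and of $f$, where $A_2$ is empty if $f\in\bot^+$. Let $B_1=(e')^i$ and $B_2=(f')^j$ be the corresponding factors of $v$. For large $i$ we have $|u|\le3\pi i$. Choose $w\in T'$ with $\sem w=(u,v)$.

\emph{Loops.} A \emph{loop} is a nonempty factor of $w$ that is read on a cycle by both the DFA for $T'$ and $\mathcal L$, and whose vector is in $\pi\N^2$. Among any $N+1$ positions of $w$, two delimit a loop.

Split the $\pi i$ positions that directly follow a letter of $B_1$ into groups of $N+1$ consecutive ones. We get $\lfloor\pi i/(N+1)\rfloor$ disjoint loops, each with between $1$ and $N$ output letters, all from $B_1$. At most $3\pi i/K=\pi i/(2N+2)$ of them have more than $K$ input letters. At most $|xyz|+1$ of them have an input part that lies neither within $A_1$ nor within $A_2$. We regard an empty input part as lying within $A_1$. By the pigeonhole principle, there is a \emph{first family} of disjoint loops, whose size tends to infinity with $i$, that have a common vector $(\alpha,\beta)$ with $\alpha,\beta\le K$ and $\beta>0$, and whose input parts all lie within the same one of $A_1,A_2$.

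If $f\in\Sigma^+$, the same argument for $B_2$ gives a \emph{second family} with vector $(\alpha',\beta')$. Here we regard an empty input part as lying within $A_2$.

None of these loops has height $0$. On a line, such a loop would make the run of $\mathcal L$ on $w$ a witness that $C$ is synchronous. On a cone, $w$ contains $k$ consecutive output letters from the tail. So the run visits a $2$-state after all these loops, and would again be a witness.

\emph{Pumping.} Repeating or deleting loops of the two families keeps $w$ in $T'$. It only changes the numbers of repetitions of $e,f,e',f'$, since the vectors are in $\pi\N^2$.

Let $f\in\Sigma^+$. One additional copy of a loop changes the pair $(|A_1|-|B_1|,\,|A_2|-|B_2|)$ as follows.
\[
\begin{array}{l|cc}
&\text{input within }A_1&\text{input within }A_2\\\hline
\text{first family}&(\alpha-\beta,\ 0)&(-\beta,\ \alpha)\\
\text{second family}&(\alpha',\ -\beta')&(0,\ \alpha'-\beta')
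\end{array}
\]
The upper right and the lower left case cannot occur together, since $w$ would read a letter of $A_2$ before a letter of $A_1$. So the two vectors form a triangular matrix whose diagonal entries are nonzero and at most $K$ in absolute value. Its determinant divides $s$. Hence $(\sigma|e|,-\sigma|e|)$ is an integer combination of the two vectors, with coefficients bounded independently of $i$. For large $i$, we can realize it by repeating loops for positive coefficients and deleting loops for negative ones. The resulting word of $T'$ synchronizes a pair of the second form in \eqref{eq:move}, a contradiction.

If $f\in\bot^+$, the first family alone lets us change $|A_1|-|B_1|$ by $\sigma|e|$, because $\alpha-\beta$ divides $s$. As $u_{i,j}$ does not depend on $j$, this yields the same contradiction.
\end{proof}

\subsubsection{Covering a stripe}

Let $\up(w)$ and $\down(w)$ be the maxima of $h(w')$ and of $-h(w')$ over all factors $w'$ of $w$. Put $\sw(w)=\min(\up(w),\down(w))$. If $\ell(w)=(m,n)$, then $\sw(w)\le\min(m,n)$. Bounded swing is what allows an automaton to compare the two lengths. We first approximate, within Presburger arithmetic, the least swing with which $L$ reaches a given vector.

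\begin{lemma}\label{lem:cost}
There are an effectively Presburger definable function $c\colon\ell(L)\to\N$ and a constant $\kappa$ such that
\begin{enumerate}
\item each $(m,n)\in\ell(L)$ is the vector of some $w\in L$ with $\sw(w)\le\kappa(c(m,n)+1)$, and
\item $c(\ell(w))\le\kappa(\sw(w)+1)$ for all $w\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a cycle of $\mathcal L$ \emph{rising} or \emph{falling} if its height is positive or negative, respectively. A \emph{presentation} of $(m,n)$ consists of an accepting run of length at most $k^2$ and a multiset of cycles of length at most $k+2p$. Each cycle starts in a state of the run, and the vectors of the run and the cycles add up to $(m,n)$. The cost of a presentation is the minimum of its numbers of rising and of falling cycles. Let $c(m,n)$ be the least cost. There are finitely many such runs and cycles, so $c$ is Presburger definable.

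For the first claim, insert the cycles of a cheapest presentation into its run, without nesting. A factor of the resulting word consists of letters of the run, whole cycles, and at most two partial cycles. With $q$ falling cycles, $\down$ is thus at most $k^2+(q+2)(k+2p)$. The same holds for rising cycles and $\up$.

For the second claim, assume by symmetry that $\down(w)=\sw(w)=B$. From a run longer than $k^2$, one can remove a cycle of length at most $k$ while keeping the first visit to every state. Repeating this for the run on $w$ gives a presentation of $\ell(w)$. The part of that run inside a strongly connected component is a factor of $w$. So the cycles from one component have total height at least $-B-k^2$.

Suppose a rising cycle $\lambda$ and a falling cycle $\lambda'$ from the same component both occur at least $pk$ times. The start state of $\lambda$ is then balanced: take a nonempty closed walk through both start states, repeat it suitably, and cancel its height with copies of $\lambda$ or $\lambda'$. Remove $p|h(\lambda')|$ copies of $\lambda$ and $p\,h(\lambda)$ copies of $\lambda'$. Their total vector is a multiple of $(p,p)$, so we can replace them by cycles with vector $(p,p)$ at that state. This preserves the total height in each component.

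When no such exchange is possible, each component has only a constant number of falling cycles or only a constant number of rising cycles. In the latter case, the bound on the total height limits the number of its falling cycles to $B$ plus a constant. Summing over the components proves the claim.
\end{proof}

The last step is related to recognizable separability of semilinear sets, which \citet{CG} proved decidable. We give a direct argument that takes $c$ into account.

\begin{lemma}\label{lem:stripe}
Given a stripe $F\subseteq R$, it is decidable whether there is $F'\in\Rel(L)$ with $F\subseteq F'\subseteq R$.
\end{lemma}

\begin{proof}
Let $F$ be given by $U,V,J$. The sets $P=\ell(F)$ and $P'=\ell((U\times V)\setminus R)$ are effectively semilinear. The inclusion $P\subseteq\ell(L)$ is necessary and decidable, so we assume it. For $q\ge1$, a \emph{$q$-conflict} consists of $(m,n)\in P$ and $(m',n')\in P'$ such that
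\[
(m,n)\equiv(m',n')\pmod q\qquad\text{and}\qquad c(m,n),\,m',\,n'\ge q.
\]
We show that $F'$ exists iff there is a $q$ without $q$-conflicts, and that this is decidable.

\emph{Sufficiency.} Let $q$ have no conflict, and let $B=(\kappa+1)q$. Let $L_1$ be the set of $w\in L$ with $\sw(w)\le B$ and $h(w)\in J$. This set is regular. Indeed, an automaton can check $\down(w)\le B$. It tracks the height exactly until it exceeds by $B$ a threshold above which $J$ is periodic, and only modulo the period from then on. Words with $\up(w)\le B$ are treated symmetrically.

Let $L_2$ be the regular set of $w\in L$ such that both entries of $\ell(w)$ are at least $q$, and $\ell(w)$ is not congruent modulo $q$ to any $(m',n')\in P'$ with $m',n'\ge q$. Put
\[
F'=(U\times V)\cap[\ell(L_1\cup L_2)].
\]
This relation is in $\Rel(L)$: take all synchronizations with control word in $L_1\cup L_2$ and projections in $U$ and $V$. The pairs contributed by $L_1$ are in $F$. Those contributed by $L_2$ are in $R$, since $\ell(L_2)\cap P'=\emptyset$. So $F'\subseteq R$.

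Now let $(m,n)\in P$. If $c(m,n)<q$ or $\min(m,n)<q$, then $(m,n)\in\ell(L_1)$, by Lemma~\ref{lem:cost} and because $\sw\le\min(m,n)$. Otherwise $(m,n)\in\ell(L_2)$, as there is no conflict. So $F\subseteq F'$.

\emph{Necessity.} Let $F\subseteq\sem{T'}\subseteq R$, where $T'$ is $L$-controlled and accepted by a DFA with $\tau$ states. Assume that every $q$ has a conflict. Let $\nu$ be the size of a DFA for the convolutions of $(U\times V)\setminus R$, and put $\pi=\nu!$, $N=\tau\pi^2$, and $Q=N!$.

For each residue class of $\N^2$ modulo $Q$ that contains some $(m',n')\in P'$ with $m',n'\ge\nu$, fix a pair in $(U\times V)\setminus R$ with such a vector. Pumping within the first $\nu$ positions of its convolution, we can write it as $(x_1y_1,x_2y_2)$ and find $e_1,e_2$ of length $\pi$ such that
\begin{equation}\label{eq:bad}
(x_1e_1^iy_1,\ x_2e_2^iy_2)\in(U\times V)\setminus R\qquad\text{for all }i\ge0.
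\end{equation}
Let $b$ bound the total lengths of these finitely many pairs.

Take a large multiple $q$ of $Q$ and a $q$-conflict $(m,n),(m',n')$. By Lemma~\ref{lem:cost}, every word of $L$ with vector $(m,n)$ has swing at least $q/\kappa-1$. In particular $m,n\ge b$. Take the pair fixed for the class of $(m',n')$, which is also the class of $(m,n)$. There are $i,j\ge0$ such that $u=x_1e_1^iy_1$ and $v=x_2e_2^jy_2$ have lengths $m$ and $n$, and $Q$ divides $\pi i$ and $\pi j$. By \eqref{eq:bad}, $u\in U$ and $v\in V$. Since $n-m\in J$, we have $(u,v)\in F$. Let $w\in T'$ synchronize this pair.

Both $\up(w)$ and $\down(w)$ are at least $q/\kappa-1$, and at most $b$ letters of $w$ belong to $x_1,y_1,x_2,y_2$. For large $q$, the word $w$ therefore has a factor of height at least $N$ that avoids these letters. Consider the shortest prefixes of this factor with heights $0,\dots,N$. Two of them lead to the same state of the DFA for $T'$ and have congruent vectors modulo $\pi$. Between them lies a repeatable factor with vector in $\pi\N^2$ and height between $1$ and $N$. Likewise there is one with height between $-N$ and $-1$.

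Both heights divide $Q$, and hence $\pi(i-j)$. Repeating the first factor if $i>j$, and the second if $i<j$, we make the exponents of $e_1$ and $e_2$ equal. This gives a pair in $\sem{T'}\subseteq R$, contradicting \eqref{eq:bad}.

\emph{Decidability.} The set
\[
H=\{(m-m',\,n-n',\,s)\in\Z^2\times\N\mid(m,n)\in P,\ (m',n')\in P',\ s\le c(m,n),\ s\le m',\ s\le n'\}
\]
is effectively a finite union of linear sets $z_0+\N z_1+\dots+\N z_r$. A $q$-conflict exists iff $H$ meets $q\Z^2\times[q,\infty)$. Considering $q=1!,2!,3!,\dots$, we see that this holds for all $q$ iff a single linear set meets all these sets.

Write $\bar z$ for the first two coordinates of $z$, and let $G=\Z\bar z_1+\dots+\Z\bar z_r$. The linear set has this property iff $\bar z_0\in G$ and one of $z_1,\dots,z_r$ has a positive third coordinate. Indeed, given integers $a_i$ with $\bar z_0+\sum_ia_i\bar z_i=0$, we can add a large multiple of $q$ to every $a_i$. Conversely, the property forces the third coordinate to be unbounded, and forces the image of $\bar z_0$ in $\Z^2/G$ to be divisible by every $q$. In a finitely generated abelian group, only $0$ is divisible by every $q$. Membership in $G$ is decidable, which completes the proof.
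\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
Compute the cells and apply Lemma~\ref{lem:sync} or Lemma~\ref{lem:async} to each. Either we learn that $R\notin\Rel(L)$, or we obtain a decomposition $R=R_0\cup F_1\cup\dots\cup F_r$ with $R_0\in\Rel(L)$ and stripes $F_i$. In the latter case, $R\in\Rel(L)$ iff for each $i$ there is $F_i'\in\Rel(L)$ with $F_i\subseteq F_i'\subseteq R$. For one direction take $F_i'=R$, and for the other use closure under unions. Lemma~\ref{lem:stripe} decides these conditions.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both open entries in the tables of \citet{LW} are undecidable, already for fixed targets. The two cases differ in what restores decidability. For uniformization of rational relations, the head movement has to be late. For definability of automatic relations, the head movement may be arbitrary as long as the target does not refer to letters.

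We have not determined the complexity of the decidable problems. Moreover, Theorem~\ref{thm:dichotomy} concerns all targets controlled by a given language, and does not classify single fixed targets. For example, $1^*2^*1+1^*2^*$ is not late, but as a fixed target it is equivalent to $1^*2^*$, because a transducer can postpone its output. A classification of single targets remains open.

\end{document}
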